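# The extinction threshold and equilibria of the spatial logistic model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Bolker–Pacala model in $\mathbb R^d$ with birth rate $1$, mortality $1-\theta$ and competition strength $\varepsilon$. As $\varepsilon\to0$, the change from extinction to survival occurs at $\theta\sim c\,\varepsilon$ for $d\ge3$ and at $\theta\sim c\,\varepsilon\log(1/\varepsilon)$ for $d=2$, with explicit constants. For $d=1$ it occurs at $\theta\asymp\varepsilon^{2/3}$. Above the threshold the population survives locally and has a nontrivial translation-invariant equilibrium. Both kernels may have infinite range, and no relation between them is assumed.

## 1. Introduction

### The model and the result

We fix two kernels on $\mathbb R^d$.

* The *dispersal kernel* $p$ is an even probability density with finite covariance matrix $\Sigma$. Put $\sigma^2=\operatorname{tr}\Sigma$.
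* The *competition kernel* $a\ge0$ is even and continuous, with $a(0)>0$ and $\sum_{j\in\mathbb Z^d}\sup_{j+[0,1]^d}a<\infty$. Put $\langle a\rangle=\int a$.

A configuration $\gamma$ is a locally finite counting measure, and $|\gamma|$ is its total mass. For $\varepsilon>0$ and $\theta\in(0,1)$, the spatial logistic model of Bolker and Pacala [BP] has generator
$$
LF(\gamma)=\sum_{x\in\gamma}\int p(y)[F(\gamma+\delta_{x+y})-F(\gamma)]\,dy+\sum_{x\in\gamma}(1-\theta+\varepsilon W(x))[F(\gamma-\delta_x)-F(\gamma)],
$$
where $W(x)=\sum_{y\in\gamma\setminus x}a(x-y)$.

A random configuration is *tempered* if $\sup_z\mathbb E\exp(s\gamma(z+[0,1]^d))<\infty$ for some $s>0$. The process started from a tempered $\gamma_0$ is the limit of the processes started from its finite restrictions (Lemma 11). A tempered law $\mu$ is *invariant* if $\gamma_0\sim\mu$ implies $\gamma_t\sim\mu$ for all $t$.

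Define
$$
\theta_*(\varepsilon)=\begin{cases}\varepsilon\sum_{n\ge1}\int a\,p^{*n},&d\ge3,\\[2pt] \dfrac{\langle a\rangle}{2\pi\sqrt{\det\Sigma}}\,\varepsilon\log(1/\varepsilon),&d=2,\\[6pt] \varepsilon^{2/3},&d=1.\end{cases}
$$

**Theorem.** *If $d\ge2$, fix $\eta\in(0,1)$ and put $\theta_\pm=(1\pm\eta)\theta_*$. If $d=1$, put $\theta_\pm=c_\pm\theta_*$ for suitable constants $c_\pm=c_\pm(p,a)>0$. For all sufficiently small $\varepsilon$ the following hold.*

**(i) Extinction.** *If $\theta\le\theta_-$, there are $C',c'>0$ such that $\mathbb E|\gamma_t|\le C'e^{-c't}|\gamma_0|$ for every finite $\gamma_0$. The density of every tempered translation-invariant initial state also decays exponentially.*

**(ii) Local survival.** *If $\theta_+\le\theta<1$, there is a ball $B$ such that $\liminf_{t\to\infty}\mathbb P(\gamma_t(B)>0)>0$ for every finite nonempty $\gamma_0$.*

**(iii) Equilibrium.** *If $\theta_+\le\theta<1$, there is a tempered, translation-invariant, invariant law that gives no mass to the empty configuration. Its density lies in $[c\theta/\varepsilon,\,C\theta/\varepsilon]$, where $c,C>0$ depend only on $p,a,\eta$.*

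In particular, for every mortality in $(0,1)$, sufficiently weak competition gives survival and a nontrivial equilibrium. We do not prove that the equilibrium is unique or that there is a single critical value between $\theta_-$ and $\theta_+$. We also do not identify the constant for $d=1$.

### Previous results

The process is not monotone in its initial state, which is the main obstacle to proving survival.

* Fournier and Méléard [FM] found a Poisson equilibrium under detailed balance, where the intrinsic mortality is zero. They obtained survival on $\mathbb Z^d$ with on-site competition, and left the general case open as a problem that "seems very difficult".
* Etheridge [Et] proved survival for a stepping-stone version in which dispersal dominates competition.
* Birkner and Depperschmidt [BD] proved survival and complete convergence for a discrete-time lattice version with finite-range kernels and weak off-site competition.
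* The strongest survival result I know is due to Maillard and Penington [MP]. They prove global survival and a shape theorem at large density on $\mathbb Z^d$. Their model has no intrinsic mortality, finite-range jumps and exponentially decaying competition.

These results do not locate the threshold. It was studied by simulation in [SR]. Finkelshtein [F] derived its asymptotics from a perturbation expansion, assuming that the remainder stays negligible as $t\to\infty$. Our $\varepsilon$ is the $d$-th power of his scaling parameter. The theorem proves his three orders of magnitude unconditionally, and for $d\ge3$ our constant is his Fourier integral of $\hat p\hat a/(1-\hat p)$. Analogous asymptotics are known for the long-range contact process, which is monotone [BDS, DP].

To my knowledge, (ii) and (iii) are new for the continuum model even at fixed $\theta$.

### Method

The starting point is the self-regulation argument of Kondratiev and Kozitsky [KK, Section 4] for a migration model. In a small cell containing $n$ particles, each particle suffers competition at least $a_0(n-1)$, whatever happens outside the cell. This gives local upper bounds that are uniform in time.

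We prove a joint exponential version of this bound, which also controls the time integral of $n^2$. We then use it to obtain *lower* bounds. To do so we count each particle with a weight that discounts the competition its descendants will meet. Convexity of the weight replaces monotonicity.

Several other ideas are borrowed. Pair correctors are familiar from kinetic limits, for example [HaR]. The alternative "either the density is low and the population grows, or there is mass nearby" comes from [HR] and [MP]. The comparison with branching random walk is in the spirit of [BDS], and the contour argument is standard [D].

## 2. Preliminaries

Constants $c,C>0$ may change from line to line. Except in Lemma 11, they do not depend on $\theta$ or $\varepsilon$.

Choose $r\in(0,1]$ and $a_0>0$ with $a\ge a_0$ on $[-2r,2r]^d$. A *cell* is a cube $\Delta=j+[0,r)^d$ with $j\in r\mathbb Z^d$. Let $n(x)$ be the number of particles in the cell of $x$. The inequality of [KK] reads
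$$W(x)\ge a_0(n(x)-1).\tag{1}$$

For $f\ge0$ put $\|f\|_*=\sum_\Delta\sup_\Delta f$. For a probability measure $\nu$ we have $\|\nu*f\|_*\le2^d\|f\|_*$. Let $b=\mathbf 1_{[-r,r]^d}$. Since $\|a\|_*<\infty$, there is a probability measure $\alpha$ with
$$a\le C\,\alpha*b.\tag{2}$$

Let $Af=p*f-f$ and $P_t=e^{tA}$, and let $S_t$ be the corresponding random walk. Define
$$g(t)=2\int p\,P_{2t}a,\qquad G(t)=\int_0^tg,\qquad \ell=\theta^{-1/2},\qquad\omega(x)=e^{-|x|/\ell}.$$
Note that $G(\infty)=\sum_{n\ge1}\int a\,p^{*n}$. A family of probability measures $\nu=\nu_\theta$ is *tight at scale $\ell$* if $\sup_\theta\nu\{|x|>\rho\ell\}\to0$ as $\rho\to\infty$.

**Lemma 1.**

(a) *We have $\|P_ta\|_\infty\le C(1+t)^{-d/2}$. The function $g$ is continuous, is positive on $(0,\infty)$, and satisfies $g(t)\sim2\langle a\rangle(4\pi t)^{-d/2}(\det\Sigma)^{-1/2}$ as $t\to\infty$.*

(b) *We have $P_{2/\theta}a\le C\ell^{-d}\,\nu*\omega^2$, with $\nu$ tight at scale $\ell$.*

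*Proof.* Write $S=S^0+S^1$ with independent summands, where $S^0$ consists of the jumps in a fixed centred ball of positive $p$-mass. Let $P^0$ be the semigroup of $S^0$. Esseen's inequality [Es] states that
$$\sup_x\mathbb Eb(x+X)\le C\int_{|\xi|\le1}|\mathbb Ee^{i\xi\cdot X}|\,d\xi.$$
It gives $\|P^0_tb\|_\infty\le C(1+t)^{-d/2}$. By (2), the same bound holds for $P_ta$.

Stone's local limit theorem [St] gives $n^{d/2}\int fp^{*n}\to(2\pi)^{-d/2}(\det\Sigma)^{-1/2}\int f$ for continuous compactly supported $f$. Average over the Poisson number of jumps, and control the tail of $a$ by the preceding bound and $\|a\|_*<\infty$. This gives the asymptotics of $g$. Positivity holds because $p*p\ge(p\wedge1)*(p\wedge1)$ is bounded below near $0$.

For (b), split $S^0_{2/\theta}$ into two independent halves. Then
$$P^0_{2/\theta}b(x)\le2\,\mathbb P\big(|S^0_{1/\theta}|\ge(|x|-r\sqrt d)/2\big)\,\|P^0_{1/\theta}b\|_\infty\le C\ell^{-d}\omega(x)^2.$$
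Here we used $\mathbb E\exp(4|S^0_{1/\theta}|/\ell)\le C$, which holds because the jumps are bounded and symmetric. Take $\nu=\alpha*\mathrm{Law}(S^1_{2/\theta})$. It is tight at scale $\ell$ by Chebyshev's inequality. ∎

**Graphical construction.** Let $\xi_t$ be the branching random walk obtained by setting $\varepsilon=0$. Give each ordered pair $(x,y)$ of its particles marks at rate $\varepsilon a(x-y)$. Each particle is *real* or a *ghost*. Initial particles are real, and a child inherits the current type of its parent. At a mark of $(x,y)$ with both particles real, $x$ becomes a ghost. For finite $\gamma_0$, the real particles form $\gamma_t$.

In particular, the finite process does not explode. Hence a nonnegative functional with nonpositive drift is a supermartingale, by localization and Fatou's lemma.

## 3. Extinction of finite populations

A *family* consists of an initial particle and its descendants in $\xi$. Let $W^\circ(x)$ be the sum of $a(x-y)$ over the other living members $y$ of the family of $x$.

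**Lemma 2.** *If $1\le T\le1/\theta$ and $t\le T$, then*
$$\mathbb E\sum_{x\in\xi_t}W^\circ(x)\ge|\gamma_0|e^{\theta t}G(t),\qquad \mathbb E\sum_{x\in\xi_t}W^\circ(x)^2\le C|\gamma_0|e^{\theta t}G(T)^2.$$

*Proof.* It suffices to consider one ancestor. The mean semigroup of $\xi$ is $e^{\theta t}P_t$. Decomposing according to the time $u$ since two lineages split gives
$$\mathbb E\sum_{x\ne y}a(x-y)=\int_0^te^{\theta(t+u)}g(u)\,du.$$
This proves the first bound. It also bounds the contribution of the terms $a(x-y)^2$ to the second moment by $CG(T)$.

For distinct $x,y,z$, let $u<v$ be the times since the two splits. The expected sum over ordered triples is a sum, over the three choices of the pair that split last, of
$$4\iint_{0<u<v<t}e^{\theta(t+u+v)}\,\mathbb E[a(X-Y)a(X-Z)]\,du\,dv.$$
Here $X,Y,Z$ are the endpoints of a tree-indexed copy of $S$, with an additional $p$-step on one uniformly chosen branch at each split.

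If $X,Y$ split last, integrate first over the terminal branch of $Z$ and then over that of $Y$. The case of $X,Z$ is symmetric. If $Y,Z$ split last, integrate over the terminal branch of $Z$ and then over that of $X$. In each case the expectation is at most $\|P_ua\|_\infty\|P_va\|_\infty$. Finally, Lemma 1 gives $\int_0^T\|P_ua\|_\infty du\le CG(T)$ and $G(T)\ge G(1)>0$. ∎

Let $q(t)$ be the expected number of ghosts divided by $|\gamma_0|e^{\theta t}$. Then
$$|\gamma_0|e^{\theta t}q'(t)=\varepsilon\,\mathbb E\sum_{x\in\gamma_t}W(x)\ge\varepsilon\,\mathbb E\Big[\sum_{x\in\xi_t}W^\circ(x)-2\sum_{x\text{ ghost}}W^\circ(x)\Big].$$
Thus $q$ is nondecreasing. By Lemma 2 and Cauchy–Schwarz,
$$q'(t)\ge\varepsilon\big(G(t)-CG(T)\sqrt{q(T)}\big),\qquad t\le T.$$

Put $y=\varepsilon\int_0^TG$. For large $T$, Lemma 1 gives $\varepsilon TG(T)\le2y$. Hence $q(T)\ge y(1-C\sqrt{q(T)})$. Treating the cases $q(T)\ge y$ and $q(T)<y$ separately, we get $q(T)\ge y(1-C\sqrt y)$. Therefore
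$$\mathbb E|\gamma_T|\le|\gamma_0|\exp\big(\theta T-y(1-C\sqrt y)\big).\tag{3}$$

Take $T=s/\theta_*$ with $s>0$ small and fixed, and let $\varepsilon\to0$.

* If $d\ge2$, Lemma 1 gives $y\to s$, while $\theta T\le(1-\eta)s$. Choose $s$ with $C\sqrt s<\eta/2$.
* If $d=1$, then $y\to y_0=cs^{3/2}$. Choose $s$ with $y_0\le 1$ and $C\sqrt{y_0}<1/2$, and set $c_-=y_0/(4s)$.

In both cases the exponent in (3) is negative for small $\varepsilon$ and all $\theta\le\theta_-$. The Markov property and the bound $\mathbb E|\gamma_t|\le e^{\theta t}|\gamma_0|$ now prove (i) for finite populations.

## 4. Self-regulation

### Set-up for survival

Put
$$Q_z=z+[0,\ell)^d\quad(z\in\ell\mathbb Z^d),\qquad N=\theta\ell^d/\varepsilon,\qquad K=\theta N=\theta^{2-d/2}/\varepsilon.$$
The carrying capacity of a box $Q_z$ is of order $N$, and $K$ will be the large parameter.

Let $w(s)=\min(e^{2s},e^{3-s})$, and define
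$$h=\varepsilon\int_0^\infty w(\theta t)P_{2t}a\,dt,\qquad k=3\varepsilon\int_{1/\theta}^\infty w(\theta t)P_{2t}a\,dt,$$
$$\beta=\frac2\theta\int ph=\frac\varepsilon\theta\int_0^\infty w(\theta t)g(t)\,dt.$$
Since $w'=2w-3w\mathbf 1_{s>1}$, integration by parts gives
$$2Ah=-\varepsilon a-2\theta h+\theta k.\tag{4}$$

In Sections 4–6 we fix $\delta\in(0,1/4)$ and assume
$$\beta\le1-4\delta.\tag{5}$$
Constants may depend on $\delta$. In these sections **the time of the particle system is measured in units of $1/\theta$**, so its generator is $\theta^{-1}L$.

By Lemma 1(a), $\int_0^\infty w(\theta t)(1+t)^{-d/2}dt\le C\int_0^\infty w(\theta t)g(t)\,dt$. Together with (4), (5) and $k\le3h$, this gives
$$\varepsilon\le C\theta,\qquad\|h\|_\infty\le C,\qquad\|h\|_*\le C\varepsilon/\theta,\qquad p*h\le3h.\tag{6}$$
Also $k=3e^2(\varepsilon/\theta)\int_0^\infty e^{-s}P_{2s/\theta}P_{2/\theta}a\,ds$. So Lemma 1(b) gives
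$$k\le CN^{-1}\nu_0*\omega^2,\qquad\nu_0\text{ tight at scale }\ell.\tag{7}$$

Call a finite configuration *admissible* if every cell contains at most $\lceil\theta/\varepsilon\rceil$ particles. It *fills* $Q_z$ if equality holds in every cell meeting $Q_z$. Our goal is the following.

**Proposition 3.** *There are constants $K_0,R_*,\kappa_*>0$ with this property. If (5) holds, $K\ge K_0$, and $\gamma_0$ is admissible and fills $Q_z$, then*
$$\mathbb P\big(\gamma_t(B(z,R_*\ell))\ge\kappa_*N\big)\ge1/2\qquad\text{for all }t\ge0.$$

Until the end of Section 6, $\gamma_0$ is admissible.

### A joint exponential bound

Let $\nu$ be a probability measure and $f=\nu*\omega$. Then $f(x+y)\le e^{|y|/\ell}f(x)$. Define
$$\mathcal M_z(\gamma)=\frac1N\sum_{x\in\gamma}f(x-z),\qquad\mathcal E_z(\gamma)=\frac{\varepsilon}{\theta N}\sum_{x\in\gamma}f(x-z)\,n(x).$$
A *block* is a pair $(z,j)\in\ell\mathbb Z^d\times\mathbb N_0$. It is *crowded* if
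$$\sup_{j\le t\le j+1}\mathcal M_z(\gamma_t)>M_0\qquad\text{or}\qquad\int_j^{j+1}\mathcal E_z(\gamma_t)\,dt>M_0.$$

**Lemma 4.** *There is a constant $M_0$, independent of $\nu$, such that for every finite set $\mathcal S$ of blocks*
$$\mathbb P(\text{all blocks of }\mathcal S\text{ are crowded})\le e^{-K|\mathcal S|}.$$
*Moreover, for all $z$ and $t$,*
$$\mathbb E\exp\big(cK\gamma_t(Q_z)/N\big)\le e^{CK}.\tag{8}$$

*Proof.* Let $F=\int_0^\infty e^{-t}P_{t/\theta}f\,dt$. Then $AF=\theta(F-f)\le\theta F$. By Jensen's inequality, $P_{t/\theta}f\ge e^{-\sigma\sqrt t}f$, so $F\ge cf$. Since $F$ is a mixture of translates of $\omega$, we have $\sum_zF(\cdot-z)\le C$ and $\|F(\cdot-z)\|_*\le C\ell^d$.

For a block $\mathfrak b=(z,j)$ and $0\le t\le j+1$, put
$$\psi_{\mathfrak b}(t,x)=c_1\theta e^{t-j-1}F(x-z).$$
Choose $c_1$ so small that every sum $\psi$ of distinct functions $\psi_{\mathfrak b}$ defined at time $t$ satisfies $\psi\le\theta$. For such a sum,
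$$p*(e^\psi-1)\le(1+\theta)^2\psi,\qquad1-e^{-\psi}\ge(1-\theta/2)\psi.$$
Put $c_2=a_0/4$. By (1) and $\varepsilon\le C\theta$,
$$
\begin{aligned}
e^{-\langle\psi,\gamma\rangle}(\partial_t+\theta^{-1}L)e^{\langle\psi,\gamma\rangle}
&=\sum_{x\in\gamma}\Big[\psi+\frac{p*(e^\psi-1)-(1-\theta+\varepsilon W)(1-e^{-\psi})}\theta\Big](x)\\
&\le\sum_{x\in\gamma}\psi(x)\Big[C-2c_2\frac\varepsilon\theta n(x)\Big].
\end{aligned}\tag{9}
$$
Choose $C_2$ so that $n(C-c_2\varepsilon n/\theta)\le C_2\theta/\varepsilon$ for all $n\ge0$, and define
$$Y_{\mathfrak b}(t)=\langle\psi_{\mathfrak b}(t),\gamma_t\rangle+c_2\frac\varepsilon\theta\int_0^t\sum_{x\in\gamma_s}\psi_{\mathfrak b}(s,x)n_s(x)\,ds-C_2\frac\theta\varepsilon\int_0^t\|\psi_{\mathfrak b}(s)\|_*\,ds.$$

Let $\tau_{\mathfrak b}\le j+1$ be any stopping times. Apply (9) to the sum over the blocks not yet stopped, and estimate cell by cell. This shows that
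$$\exp\sum_{\mathfrak b\in\mathcal S}Y_{\mathfrak b}(t\wedge\tau_{\mathfrak b})$$
is a supermartingale.

Both $Y_{\mathfrak b}(0)$ and the subtracted term in $Y_{\mathfrak b}$ are at most $C\theta^2\ell^d/\varepsilon=CK$. If $\mathfrak b$ is crowded, $Y_{\mathfrak b}$ therefore reaches the level $(cM_0-C)K$ by time $j+1$. Stop each $Y_{\mathfrak b}$ when this happens, or at time $j+1$ otherwise. Markov's inequality gives the first claim for large $M_0$. For (8), use a single block, no stopping, and $\nu=\delta_0$. ∎

For $x\in\gamma$ put $H(x)=\sum_{y\in\gamma\setminus x}h(x-y)$. For $x\in\mathbb R^d$ put $U(x)=\sum_{y\in\gamma}k(x-y)$. A subscript $t$ means that $\gamma=\gamma_t$.

**Lemma 5.** *There are constants $M\ge1$ and $\rho$, and a choice of $\nu$, such that the following holds. If $(z,j)$ is not crowded, then for $x\in Q_z$ and $t\in[j,j+1]$,*
$$U_t(x)\le M,\qquad U_t(x)\le\frac\delta8+\frac MN\gamma_t(B(x,\rho\ell)),\tag{10}$$
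*and*
$$\int_j^{j+1}\sum_{x\in\gamma_t\cap Q_z}H_t(x)\,dt\le MN.\tag{11}$$

*Proof.* By (7), $k\le CN^{-1}\nu_0*\omega\le C/N$, and
$$k\,\mathbf 1_{\{|\cdot|\ge\rho\ell\}}\le CN^{-1}\tilde\nu*\omega,\qquad\tilde\nu=\nu_0|_{\{|\cdot|>\rho\ell/2\}}+e^{-\rho/2}\nu_0.$$
The mass of $\tilde\nu$ tends to $0$ as $\rho\to\infty$, uniformly in $\theta$. Let $\nu_1$ be its normalization.

For $i\in r\mathbb Z^d$ let $\bar h(i)=\sup\{h(y-x):x\in\Delta,\ y\in\Delta+i\}$. By (6), $\sum_i\bar h(i)\le C\varepsilon/\theta$. Let $\nu_2$ be the average of $\delta_0$ and the normalization of $\bar h$. Then
$$\sum_{x\in\gamma\cap Q_z}H(x)\le\sum_{\Delta\cap Q_z\ne\emptyset}\sum_i\bar h(i)\frac{\gamma(\Delta)^2+\gamma(\Delta+i)^2}2\le C\frac\varepsilon\theta\sum_{x\in\gamma}(\nu_2*\omega)(x-z)\,n(x).$$

Take $\nu=(\nu_0+\nu_1+\nu_2)/3$. This gives (11) and the first bound in (10). The particles outside $B(x,\rho\ell)$ contribute at most $CM_0\tilde\nu(\mathbb R^d)$ to $U_t(x)$. Since $M_0$ does not depend on $\nu$, this is at most $\delta/8$ for large $\rho$. ∎

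## 5. The discounted mass

The next lemma will bound the effect of one birth or death on the weights of all other particles.

**Lemma 6.** *For every finite $\gamma$, every $\Lambda\ge1$ and every $x\in\mathbb R^d$,*
$$\sum_{y\in\gamma:\,H(y)\le\Lambda}h(x-y)\le C\Lambda.$$

*Proof.* Let $\mathcal R=\varepsilon\int_0^\infty e^{-\theta t}P_{2t}\,dt$, so that $\mathcal Ra\le h\le e^3\mathcal Ra$. Put $\gamma'=\{y\in\gamma:H(y)\le\Lambda\}$ and $f_0=\sum_{y\in\gamma'}b(\cdot-y)$.

A point with $f_0>0$ has the form $y_0+v$, where $y_0\in\gamma'$ and $v\in[-r,r]^d$. Since $b(\cdot+v)\le a/a_0$,
$$\mathcal Rf_0(y_0+v)\le a_0^{-1}\big(H(y_0)+h(0)\big)\le C\Lambda.$$
By the strong Markov property of the walk at its first visit to $\{f_0>0\}$, the bound $\mathcal Rf_0\le C\Lambda$ holds everywhere. By (2), the sum in the lemma is at most $C(\alpha*\mathcal Rf_0)(x)$. ∎

For $\Lambda\ge1$ define
$$\zeta(s)=\log\frac{1+e^s}2,\qquad\varphi_\Lambda(x)=\zeta\Big(\Lambda-\frac{\delta\theta|x|^2}{\sigma^2}\Big),\qquad R_\Lambda=\sigma\sqrt{\Lambda/\delta}.$$
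Then $|\varphi_\Lambda|\le\Lambda$, and $\varphi_\Lambda>0$ exactly on the open ball $B(0,R_\Lambda\ell)$. Put $M'=\max(M+4,\log(1/\delta))$.

**Lemma 7.** *There is an integer $\Lambda_0$ such that, for all $\Lambda\ge\Lambda_0$,*
$$A\varphi_\Lambda\ge-\delta\theta\ \text{ everywhere},\qquad A\varphi_\Lambda\ge M'\theta\ \text{ on }\{0<\varphi_\Lambda\le M'\}.$$

*Proof.* Let $q(x)=\Lambda-\delta\theta|x|^2/\sigma^2$. Then $Aq=-\delta\theta$. Since $\zeta$ is convex and $0\le\zeta'\le1$, we get $A\varphi_\Lambda\ge\zeta'(q)Aq\ge-\delta\theta$.

Suppose $0<\varphi_\Lambda(x)\le M'$. Then $q=q(x)\in[0,M'+1]$, so
$$\zeta(q+s)-\zeta(q)-\zeta'(q)s\ge c\min(s^2,|s|)\qquad(s\in\mathbb R).$$
For large $\Lambda$ we also have $|x|\ge c\sqrt\Lambda\,\ell$.

One of the two increments $q(x\pm y)-q(x)$ has modulus at least $2\delta\theta|x\cdot y|/\sigma^2$. Since $p$ is a density, the set $\{y:|x\cdot y|\ge c|x|\}$ has $p$-mass at least $1/2$, uniformly in $x\neq0$, for a small $c$. Hence $|q(x+y)-q(x)|\ge c\sqrt{\Lambda\theta}$ on a set of $p$-mass at least $1/4$. As $\theta\le1$, we obtain $A\varphi_\Lambda(x)\ge(c\sqrt\Lambda-\delta)\theta$. ∎

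Let $\chi(s)=(e^s-1)_+$. The *discounted mass* is
$$V^{z,\Lambda}(\gamma)=\sum_{x\in\gamma}\chi\big(\varphi_\Lambda(x-z)-H(x)\big).$$
A particle contributes only if it lies in the *window* $B(z,R_\Lambda\ell)$ and has $H(x)<\Lambda$. Its contribution is at most $e^\Lambda$.

An admissible configuration has $H\le C$, by (6). If it fills $Q_z$, it has at least $N$ particles within distance $2\sqrt d\,\ell$ of $z$. Enlarging $\Lambda_0$, we may therefore assume that
$$V^{z,\Lambda_0}(\gamma_0)\ge N\quad\text{whenever }\gamma_0\text{ is admissible and fills }Q_z.\tag{12}$$

Fix $z$ and $\Lambda$, and write $V=V^{z,\Lambda}$ and $\varphi=\varphi_\Lambda(\cdot-z)$. For $x\in\gamma$ put
$$s_x=\varphi(x)-H(x),\qquad v_x=\chi(s_x),\qquad\pi_x=e^{s_x}\mathbf 1_{s_x>0},\qquad H_x=\sum_{x'\in\gamma\setminus x}h(\cdot-x').$$
The number $\pi_x$ is a subgradient of the convex function $\chi$ at $s_x$. So in each transition the increment of $V$ is at least the following quantity $J$.

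* **Birth from $x$ at $x+y$**, at rate $p(y)\,dy$:
$$J=\chi\big(\varphi(x+y)-H_x(x+y)-h(y)\big)-\sum_{x'\in\gamma}\pi_{x'}h(x'-x-y).$$
* **Natural death of $x$**, at rate $1-\theta$:
$$J=-v_x+\sum_{x'\ne x}\pi_{x'}h(x'-x).$$
* **Death of $x$ by competition**, at rate $\varepsilon W(x)$: $J=-v_x$.

We write $\sum_{\rm tr}$ for the sum or integral over all transitions, weighted by these rates.

**Lemma 8.** *For each $\Lambda_1\ge\Lambda_0$ there is $c_0\in(0,1]$ with the following property. Let $\Lambda=\Lambda(t)\in[\Lambda_0,\Lambda_1]$ be piecewise linear with $-1\le\Lambda'\le0$. Suppose that $U\le u$ on the window, where $0\le u\le M$. Then*
$$\partial_tV+\theta^{-1}\sum_{\rm tr}\big(J-c_0\theta|J|\big)\ge(\delta-2u-2|\Lambda'|)\,V.$$

*Proof.* **The main term.** By convexity, the $p$-average of the weight of a child of $x$ is at least
$$\underline v_x=v_x+\pi_x\big[A\varphi(x)-AH_x(x)-\theta\beta/2\big].$$
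The negative terms in $J$ for births sum to
$$-\sum_x\pi_x\big[\theta\beta/2+H(x)+AH_x(x)\big].$$
Deaths contribute
$$(1-\theta)\Big(-V+\sum_x\pi_xH(x)\Big)-\varepsilon\sum_xW(x)v_x.$$
Let $I$ be the sum of these two expressions and $\sum_x\underline v_x$. Then
$$I=\theta V+\sum_x\pi_x\big[A\varphi(x)-\theta\beta-2AH_x(x)-\theta H(x)\big]-\varepsilon\sum_xW(x)v_x.$$
By (4), $-2AH_x(x)\ge\varepsilon W(x)+2\theta H(x)-\theta U(x)$. Also $\pi_x-v_x=\mathbf 1_{s_x>0}$ and $v_x=\pi_x(1-e^{-s_x})$. Hence
$$\frac I\theta\ge\sum_x\pi_x(\Gamma_x-u)+\frac\varepsilon\theta\sum_{s_x>0}W(x),\qquad\Gamma_x=\frac{A\varphi(x)}\theta+1-e^{-s_x}+H(x)-\beta.\tag{13}$$

**Lower bound on $\Gamma_x$.** Let $s_x>0$. If $\varphi(x)\le M'$, Lemma 7 gives $\Gamma_x\ge M'-1$. If $\varphi(x)>M'$, then
$$1-e^{-s_x}+H(x)\ge1-e^{-\varphi(x)}\ge1-\delta,$$
so $\Gamma_x\ge2\delta$ by (5) and Lemma 7. If in addition $s_x<1$, then $H(x)>M'-1$, and so $\Gamma_x\ge M'-2$.

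Thus $\Gamma_x\ge2\delta$ always, and $\Gamma_x\ge M+2$ when $s_x<1$. Put $\bar u=u+|\Lambda'|\le M+1$. Since $1-e^{-s}\ge1/2$ for $s\ge1$, in all cases
$$\Gamma_x-\bar u\ge\delta+(\delta-2\bar u)(1-e^{-s_x}).$$
Combining this with (13) and $\partial_tV\ge-|\Lambda'|\sum_x\pi_x$ gives
$$\partial_tV+\frac I\theta\ge(\delta-2\bar u)V+\delta\sum_x\pi_x+\frac\varepsilon\theta\sum_{s_x>0}W(x).\tag{14}$$

**The term $|J|$.** Each $J$ is written above as $J^+-J^-$ with $J^\pm\ge0$, and
$$J-c_0\theta|J|\ge(1-c_0\theta)J^+-(1+c_0\theta)J^-.$$
In this expression we may again replace the average weight of a child by $\underline v_x$.

When $\pi_x>0$ we have $-AH_x(x)\le H(x)\le\Lambda_1$. So $\underline v_x\le C\pi_x$, where $C$ now depends on $\Lambda_1$. By $p*h\le3h$, the remaining birth and natural-death terms have total size at most $C\sum_x\pi_x$. The competition terms have total size at most $C\varepsilon\sum_{s_x>0}W(x)$. Therefore
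$$\theta^{-1}\sum_{\rm tr}(J-c_0\theta|J|)\ge\frac I\theta-c_0C\Big(\sum_x\pi_x+\varepsilon\sum_{s_x>0}W(x)\Big).$$
For small $c_0$, the last two terms of (14) absorb this error. ∎

## 6. Proof of Proposition 3

### Constants

We choose the following constants in order. None depends on $\theta$ or $\varepsilon$.

1. Put $R'=R_{\Lambda_0}+\rho$. Let $n_1$ bound the number of boxes $Q_z$ meeting a ball of radius $R'\ell$.
2. Put $\kappa_1=\delta/(16M)$, $H_*=16n_1M^2/\delta$ and $D=2M+2$.
3. Choose an integer $\Lambda_1>\Lambda_0$ such that $\varphi_{\Lambda_1}\ge\max(\Lambda_0,H_*+1)$ on $B(0,(R'+1)\ell)$.
4. Put $T_2=\Lambda_1-\Lambda_0$. Choose an integer $T_1$ with $e^{\delta T_1/2}\ge4e^{DT_2}$.
5. Put $T=T_1+T_2$ and $\kappa=\kappa_1e^{-DT}/2$.

For $|z-z'|=\ell$, choice 3 gives
$$V^{z',\Lambda_1}\ge V^{z,\Lambda_0},\qquad\gamma(B(z,R'\ell))\le V^{z',\Lambda_1}(\gamma)+\frac1{H_*}\sum_{x\in\gamma\cap B(z,R'\ell)}H(x).\tag{15}$$

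### Open edges

Suppose that $\gamma_0$ fills $Q_{z_0}$. Consider the vertices $(i,n)\in\mathbb Z\times\mathbb N_0$ with $i+n$ even, and the oriented edges $(i,n)\to(i\pm1,n+1)$. The vertex $(i,n)$ represents the point $z=z_0+i\ell e_1$ at time $nT$. It is *good* if $V^{z,\Lambda_0}(\gamma_{nT})\ge\kappa N$. By (12), the vertex $(0,0)$ is good.

Consider an edge from $(z,nT)$ to $(z',(n+1)T)$. Put $B'=B(z',R_{\Lambda_1}\ell)$, which contains $B(z,R'\ell)$. Define
$$\tau=\inf\{t\ge nT:V^{z',\Lambda_1}(\gamma_t)\ge\kappa_1N\}\wedge(nT+T_1),$$
$$u_t=\sup_{B(z,R_{\Lambda_0}\ell)}U_t,\qquad\Lambda(t)=\max\big(\Lambda_0,\Lambda_1-(t-\tau)\big).$$
We attach two *tests* to the edge:
$$Y_1(t)=V^{z,\Lambda_0}(\gamma_t)\exp\Big(-\int_{nT}^t(\delta-2u_s)\,ds\Big),\qquad nT\le t\le\tau,$$
$$Y_2(t)=V^{z',\Lambda(t)}(\gamma_t)\,e^{D(t-\tau)},\qquad\tau\le t\le(n+1)T.$$
Both tests are discontinued at the first time $t\ge nT$ at which $\sup_{B'}U_t>M$. A test *fails* if, while running, it falls at least $\kappa N/2$ below its starting value.

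The blocks *relevant* to the edge are those $(z'',j)$ with $Q_{z''}\cap B'\ne\emptyset$ and $nT\le j<(n+1)T$. The edge is *open* if neither test fails and no relevant block is crowded. Otherwise it is *closed*.

**Lemma 9.** *If an open edge starts at a good vertex, then it ends at a good vertex. Moreover $\gamma_t(B')\ge\kappa_*N$ throughout $[nT,(n+1)T]$, where $\kappa_*=\kappa e^{-DT-\Lambda_1}/2$.*

*Proof.* By (10), the tests are not discontinued. In particular, $Y_1\ge\kappa N/2$ on $[nT,\tau]$. We claim that
$$V^{z',\Lambda_1}(\gamma_\tau)\ge2\kappa Ne^{D((n+1)T-\tau)}.\tag{16}$$
If $\tau<nT+T_1$, this follows from $\kappa_1=2\kappa e^{DT}$.

Otherwise $V^{z',\Lambda_1}<\kappa_1N$ on $[nT,nT+T_1)$. Then (10), (11) and (15) give
$$\int_{nT}^{nT+T_1}u_s\,ds\le T_1\Big(\frac\delta8+M\kappa_1+\frac{n_1M^2}{H_*}\Big)=\frac{\delta T_1}4.$$
Consequently,
$$V^{z',\Lambda_1}(\gamma_\tau)\ge V^{z,\Lambda_0}(\gamma_\tau)\ge\tfrac12\kappa Ne^{\delta T_1/2}\ge2\kappa Ne^{DT_2},$$
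which is (16).

The second test does not fail, so (16) yields $V^{z',\Lambda(t)}(\gamma_t)\ge\kappa N$ on $[\tau,(n+1)T]$. At the final time $\Lambda(t)=\Lambda_0$, so the endpoint is good. The bound on $\gamma_t(B')$ follows because each particle has weight at most $e^{\Lambda_1}$. ∎

**Lemma 10.** *For every finite set $\mathcal S$ of edges, $\mathbb P(\text{all edges of }\mathcal S\text{ are closed})\le(Ce^{-cK})^{|\mathcal S|}$.*

*Proof.* First consider $m$ distinct tests. Let $Z_i(t)$ be the increment of test $i$ accumulated by time $t$. It is zero before the test starts and constant after the test ends. A running test has the form $e_i(t)V_i$, where $V_i$ is a discounted mass and $0<e_i\le e^{DT}$. Let $J_i$ be the lower bound from Section 5 for the increment of $V_i$.

At any time, each point lies in the windows of a bounded number of running tests. Hence Lemma 6 gives $\sum_ie_i|J_i|\le C_3$ for every transition, with $C_3$ independent of $m$. Put $\lambda=c_0\theta/C_3$. Since $e^{-x}-1\le-x+x^2$ for $|x|\le1$,
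$$\exp\Big(-\lambda\sum_ie_iJ_i\Big)-1\le-\lambda\sum_ie_i\big(J_i-c_0\theta|J_i|\big).$$
So the drift of $\exp(-\lambda\sum_iZ_i)$, divided by its value, is at most
$$-\lambda\sum_{i\text{ running}}e_i\Big[\frac{e_i'}{e_i}V_i+\partial_tV_i+\theta^{-1}\sum_{\rm tr}(J_i-c_0\theta|J_i|)\Big].$$
Each bracket is nonnegative by Lemma 8, since $e_i'/e_i$ equals $2u_t-\delta$ or $D$. We therefore have a supermartingale, and this remains true if each test is also stopped when it fails. It follows that
$$\mathbb P(\text{all }m\text{ tests fail})\le e^{-\lambda\kappa Nm/2}=e^{-cKm}.$$

Now assign to each edge of $\mathcal S$ a reason for being closed: one of its tests, or one of its relevant blocks. There are at most $C^{|\mathcal S|}$ assignments. Each block is relevant to a bounded number of edges. So each assignment involves at least $|\mathcal S|/2$ distinct tests or at least $c|\mathcal S|$ distinct blocks. Apply the preceding bound or Lemma 4. ∎

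### The contour argument

Fix $n\ge1$. The oriented paths from $(0,0)$ to $(0,2n)$ fill a square grid, rotated by $45^\circ$. Suppose that none of them is open. Then the boundary of the set reachable from $(0,0)$ contains a self-avoiding dual path from the left boundary of the grid to the right boundary, separating the two vertices (cf. [D, §10]).

Each dual step moves one unit to the right or to the left. Every rightward step crosses an edge directed from a reached vertex to an unreached one, and such an edge is closed. So a dual path of length $l$ crosses at least $l/2$ closed edges. It must start within horizontal distance $l$ of the axis, which leaves at most $2l$ starting points. By Lemma 10, such a path exists with probability at most
$$\sum_{l\ge1}2l\,4^l\,(Ce^{-cK})^{l/2}\le\frac12\qquad(K\ge K_0),$$
provided $K_0$ is large.

Thus, with probability at least $1/2$, there is an open path from $(0,0)$ to $(0,2n)$. By Lemma 9 all its vertices are good. Its last two edges give
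$$\gamma_t\big(B(z_0,(R_{\Lambda_1}+1)\ell)\big)\ge\kappa_*N\qquad\text{for }t\in[(2n-2)T,2nT].$$
This proves Proposition 3 with $R_*=R_{\Lambda_1}+1$. ∎

## 7. Infinite systems and proof of the theorem

For a bounded set $O$, let $\gamma^O_t$ be the process started from $\gamma_0\cap O$. We couple these processes through one graphical construction, declaring the initial particles outside $O$ to be ghosts.

**Lemma 11.** *Fix $\theta$, $\varepsilon$, a time $T$, and a uniformly tempered class of initial laws. As $R\to\infty$,*
$$\sup_{t\le T}\mathbb E\,|\gamma^O_t-\gamma^{O'}_t|(\Delta)\to0,$$
*uniformly over the class, over cells $\Delta$, and over bounded sets $O,O'$ containing the $R$-neighbourhood of $\Delta$.*

*Proof.* We first show that $\xi_t$ is uniformly tempered for $t\le T$. For a single ancestor at $0$, put $\varrho_t(\cdot)=\mathbb E[\xi_t(\cdot)e^{s|\xi_t|}]$. Comparison with a Yule process shows that $\varrho_t$ has mass at most $C$ for all small $s$. The inequality $e^x\le1+xe^x$, independence of families and Jensen's inequality then give, for a general initial law,
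$$\mathbb Ee^{s\xi_t(\Delta)}\le\mathbb E\exp\Big(s\sum_{x\in\gamma_0}\varrho_t(\Delta-x)\Big)\le\sup_{\Delta'}\mathbb Ee^{Cs\gamma_0(\Delta')}.$$

Let $\mathcal D_t\le\xi_t$ consist of the particles that are real in exactly one of the two processes. A particle enters $\mathcal D$ only by being born to a member of $\mathcal D$, or by receiving a mark from one. Hence
$$\mathbb E\mathcal D_t(\Delta)\le\int_0^t\sum_{i\in r\mathbb Z^d}C_i\,\mathbb E\big[(1+\xi_s(\Delta))\,\mathcal D_s(\Delta+i)\big]\,ds,\qquad\sum_iC_i<\infty.$$
For any $\lambda\ge1$, split according to whether $\xi_s(\Delta)\le\lambda$. This bounds the expectation on the right by $2\lambda\,\mathbb E\mathcal D_s(\Delta+i)+Ce^{-c\lambda}$.

Let $D_R(t)$ be the supremum of $\mathbb E\mathcal D_s(\Delta)$ over $s\le t$ and all the choices in the lemma. It is bounded and nonincreasing in $R$. Call its limit $D_\infty(t)$. For $R>|i|$ we have $\mathbb E\mathcal D_s(\Delta+i)\le D_{R-|i|}(s)$, so dominated convergence gives
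$$D_\infty(t)\le C\int_0^t\big(\lambda D_\infty(s)+e^{-c\lambda}\big)\,ds.$$
If $D_\infty(t_0)=0$, Gronwall's inequality gives $D_\infty(t)\le Ce^{-c\lambda+C\lambda(t-t_0)}$. Letting $\lambda\to\infty$ shows that $D_\infty(t)=0$ for $t-t_0<c/C$. Finitely many such steps cover $[0,T]$. ∎

So $\gamma^O_t$ converges locally in $L^1$ as $O$ exhausts $\mathbb R^d$. The limit $\gamma_t$ does not depend on the exhaustion, and the construction commutes with translations.

**Proof of (i).** Finite populations were treated in Section 3. For a tempered translation-invariant initial law, apply that result to $\gamma^O$ with $O$ a large cube, and divide by the volume of $O$. By Lemma 11, the density at time $t$ is at most $C'e^{-c't}$ times the initial density.

**The hypotheses of Proposition 3.** Let $\theta_+\le\theta<1$.

If $d=1$, Lemma 1 gives $\beta\le C\varepsilon\theta^{-3/2}=C/K$, and $K\ge c_+^{3/2}$. Take $\delta=1/8$ and $c_+$ large.

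Now let $d\ge2$. As $\theta\to0$, the integral $\int_0^\infty w(\theta t)g(t)\,dt$ converges to $G(\infty)$ if $d\ge3$. If $d=2$, it is asymptotic to $\langle a\rangle\log(1/\theta)/(2\pi\sqrt{\det\Sigma})$, and $\theta\ge\varepsilon$ for small $\varepsilon$. So there is $\theta_0>0$ such that
$$\beta\le\frac{1+\eta/2}{1+\eta}=:1-4\delta\qquad\text{for }\theta_+\le\theta\le\theta_0.$$
For $\theta\ge\theta_0$ we have $\beta\le C(\theta_0)\varepsilon$. Hence (5) holds throughout the range when $\varepsilon$ is small. Finally, $K$ is at least $c\log(1/\varepsilon)$ for $d=2$, at least $c\varepsilon^{-1/2}$ for $d=3$, and at least $1/\varepsilon$ for $d\ge4$. So $K\ge K_0$ for small $\varepsilon$.

**Proof of (ii).** Since $p*p$ is bounded below near $0$, every cell can be reached from any particle by a finite chain of births. Since $1-\theta>0$, any unwanted particle can die. So from a finite nonempty $\gamma_0$, with positive probability $\gamma_1$ is admissible and fills $Q_0$. Apply the Markov property and Proposition 3.

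**Proof of (iii).** Let $\gamma^n$ start from an admissible configuration that fills every box $Q_z\subset[0,n\ell)^d$. Let $\mu_n$ be the law of $\gamma^n_t$ translated by $-v$, where $(t,v)$ is independent of the process and uniform on $[0,n]\times[0,n\ell)^d$.

By (8), the laws $\mu_n$ are uniformly tempered, and hence tight for the vague topology. Let $\mu$ be a subsequential limit. It is tempered, and the averaging over $v$ makes it translation invariant.

By (8) and Jensen's inequality, a ball of radius $\ell$ has mean population at most $CN$ under $\mu$. By Proposition 3 and the portmanteau theorem, the closed ball of radius $(R_*+\sqrt d)\ell$ about $0$ contains at least $\kappa_*N$ particles with $\mu$-probability at least $1/2$. So the density of $\mu$ is comparable to $N/\ell^d=\theta/\varepsilon$, and $\mu(\gamma\ne\emptyset)\ge1/2$.

It remains to prove invariance. Fix $t$, and let $F(\gamma)=e^{-\langle f,\gamma\rangle}$ with $f\ge0$ continuous and compactly supported. The time average gives
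$$\mathbb E_{\mu_n}F(\gamma_t)-\mu_n(F)\to0.$$

For a fixed number of initial particles, $\mathbb EF(\gamma_t)$ is continuous in their positions. To see this, use the same genealogy and displacements, generate the marks by thinning, and use the continuity of $a$. By translation invariance, $\mu$-almost every configuration has no particle on the boundary of a given cube $O$. Hence, along the subsequence,
$$\mathbb E_{\mu_n}F(\gamma^O_t)\to\mathbb E_\mu F(\gamma^O_t).$$
By Lemma 11 we may let $O\uparrow\mathbb R^d$ uniformly in $n$. This yields $\mathbb E_\mu F(\gamma_t)=\mu(F)$, so $\mu$ is invariant.

The empty configuration is absorbing, so $\mu(\,\cdot\mid\gamma\ne\emptyset)$ is also invariant. It has all the properties stated in (iii). ∎
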